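\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sD}{\mathscr{D}}
\renewcommand{\d}{\partial}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

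\title[Filtrations along semi-invariants]{Filtrations of $\sD$-modules along semi-invariants in arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\H{o}rincz and Yang computed the $V$-filtration of an equivariant $\sD$-module along a semi-invariant on those isotypic components that are irreducible. We compute it on every isotypic component of finite multiplicity, for any equivariant holonomic module on a representation of a reductive group, by factoring a product of shifts of a matrix $b$-function. We deduce the weight and Hodge filtrations on localizations of simple modules. This describes the entire $V$-filtration, and all Hodge and higher multiplier ideals, of every semi-invariant of a reductive prehomogeneous vector space.

For a simple module we show that the matrix $b$-functions of all components are equivalent to one scalar polynomial. In infinite multiplicity the algebraic formula is false, and we prove a replacement in terms of Gaussian integrals. The discriminant of binary cubics serves as an example.
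\end{abstract}

\maketitle

\section{Introduction}

This paper determines the Kashiwara--Malgrange $V$-filtration of an equivariant $\sD$-module along a semi-invariant, on isotypic components that need not be irreducible. The weight and Hodge filtrations on the localization follow from it.

Closed formulas for $V$-filtrations are rare. L\H{o}rincz and Yang \cite{LY1} found one for a semi-invariant $f$ of degree $d$ on a representation of a reductive group. Let $\cM$ be the localization along $f$ of a simple equivariant regular holonomic module with full support and quasi-unipotent monodromy. If the isotypic component $\cM_\lambda$ is \emph{irreducible}, its elements share a $b$-function $\prod_{i=1}^d(s+\lambda_i)$, and \cite[Theorem 1.1]{LY1} states that
\begin{equation}\label{eq:LY}
(V^\alpha\iota_+\cM)_\lambda=\prod_{i=1}^d[s+\lambda_i]_{\lceil\alpha-\lambda_i\rceil}\cdot\cM_\lambda[s]f^s .
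\end{equation}
Here $\iota$ is the graph embedding, and $[s+a]_k=(s+a)\cdots(s+a+k-1)$, which is $1$ for $k\leq 0$. The weight and Hodge levels on $\cM_\lambda$ can be read off from \eqref{eq:LY}; see \cite[Theorems 1.2 and 1.4]{LY1}.

On multiplicity-free spaces this describes the whole filtration. On other prehomogeneous spaces it misses every component of higher multiplicity. The sequel \cite{LY2} treats an arbitrary $f$ one element at a time, through $b$-functions of the powers of $f$. It characterizes weight levels and bounds Hodge levels from above, and related algorithms are implemented in \cite{LP}. We know of no earlier extension of \eqref{eq:LY} to reducible components.

The proof of \eqref{eq:LY} computes the Bernstein--Sato polynomial of every element of $\cM_\lambda[s]f^s$. We avoid these polynomials. Instead, we show that Sato's operator $\d f$ acts bijectively on the lattices that cut out the $V$-filtration.

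\subsection{Filtrations on isotypic components of finite multiplicity}\label{sec:finite}
Let a connected reductive group $G$ act linearly on $X=\C^n$, in coordinates for which a maximal compact subgroup $G_c$ is unitary. Let $f\neq0$ be a semi-invariant of weight $\sigma$, homogeneous of degree $d\geq 1$. (Homogeneity is automatic in \cite{LY1}; see Remark \ref{rem:nonhom} for the general case.) Put $U=\{f\neq0\}$ and $\d f=\bar f(\d_1,\dots,\d_n)$. This operator is semi-invariant of weight $-\sigma$ \cite[\S4]{SK}.

Let $\cM$ be \emph{any} equivariant holonomic $\sD_X$-module on which $f$ acts bijectively. We do not assume simplicity, regularity, quasi-unipotence or full support. We identify $\iota_+\cM$ with $\cM[s]f^s$. As in \cite{LY2}, the $V$-filtration is indexed by $\C$ with the lexicographic order, and $\lceil z\rceil$ is the least integer $\geq z$.

Let $E_\lambda\subseteq\cM$ be the space of highest weight vectors of weight $\lambda$, and let $U_\lambda$ be the corresponding irreducible $G$-module. Then
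\[
\cM_\lambda=E_\lambda\otimes U_\lambda,\qquad (V^\alpha\iota_+\cM)_\lambda=V^\alpha_\lambda f^s\otimes U_\lambda,
\]
where $V^\alpha_\lambda=\{v\in E_\lambda[s]\mid vf^s\in V^\alpha\iota_+\cM\}$. The operator $f^{-s}\cdot\d f\cdot f^{s+1}$ is $G$-invariant. It therefore defines a \emph{matrix $b$-function} $B_\lambda(s)\in\End(E_\lambda)[s]$ by
\[
\d f\cdot mf^{s+1}=(B_\lambda(s)m)f^s,\qquad m\in E_\lambda .
\]
Matrices of this kind are familiar from the theory of prehomogeneous zeta functions; see for instance \cite{Sato}. For a matrix or scalar function $B$ we write
\[
B^{(k)}(s)=B(s)B(s+1)\cdots B(s+k-1).
\]

\begin{thm}\label{thm:V}
Suppose that $r=\dim E_\lambda$ is finite. Then $\det B_\lambda(s)=c\prod_{i=1}^{dr}(s+\lambda_i)$ with $c>0$. Let $\alpha\in\C$, and let $k\in\Z_{\geq0}$ satisfy $k\geq\alpha-\lambda_i$ for all $i$. Then
\begin{equation}\label{eq:main}
V^\alpha_\lambda=\{v\in E_\lambda[s]\mid B^{(k)}_\lambda(s)^{-1}v(s)\text{ has no pole}>-\alpha\}.
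\end{equation}
Equivalently, factor $B_\lambda^{(k)}=P_{\lambda,\alpha}\cdot C$ into polynomial matrices so that the roots of $\det P_{\lambda,\alpha}$ are $>-\alpha$ and those of $\det C$ are $\leq-\alpha$. Then $V^\alpha_\lambda=P_{\lambda,\alpha}(s)\cdot E_\lambda[s]$ and, up to a non-zero constant,
\begin{equation}\label{eq:det}
\det P_{\lambda,\alpha}(s)=\prod_{i=1}^{dr}[s+\lambda_i]_{\lceil\alpha-\lambda_i\rceil}.
\end{equation}
\end{thm}

For $r=1$ this is \eqref{eq:LY}. The hypothesis holds for \emph{all} $\lambda$ if $G$ has finitely many orbits \cite[\S3]{LW}. It also holds for all $\lambda$ if $G$ has a dense orbit and $\cM$ is $\cO_X$-torsion-free, by Frobenius reciprocity on that orbit. So the theorem gives the entire $V$-filtration of every semi-invariant of a reductive prehomogeneous vector space.

For the next two theorems, let $\cM=\cS_f$ with $\cS$ simple, and keep $r<\infty$. The module $\cS$ underlies a pure twistor $\sD$-module, of weight $q$ say, so $\cM f^{-\alpha}$ carries a weight filtration. Fix $k\in\Z_{\geq 0}$ with $k>\alpha-\lambda_i$ for all $i$. Let $\nu_1,\dots,\nu_r$ be the exponents of $s+\alpha$ in the Smith normal form of $B_\lambda^{(k)}(s)$. Their sum is $\#\{i\mid\alpha-\lambda_i\in\Z_{\geq0}\}$.

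\begin{thm}\label{thm:W}
Let $m\in E_\lambda$ and $\ell\geq0$. Then $mf^{-\alpha}\in W_{q+\ell}(\cM f^{-\alpha})$ if and only if $m=v(-\alpha)$ for some $v\in E_\lambda[s]$ such that $B_\lambda^{(k)}(s)^{-1}v(s)$ has a pole of order at most $\ell$ at $-\alpha$. The weights on $E_\lambda f^{-\alpha}$, counted with multiplicity, are $q+\nu_1,\dots,q+\nu_r$, and
\[
(\gr_V^\alpha\iota_+\cM)_\lambda\cong\bigoplus_{j=1}^r\C[s]/(s+\alpha)^{\nu_j}\otimes U_\lambda .
\]
\end{thm}

Suppose now that $\cS$ underlies an equivariant polarizable complex Hodge module. We take its Hodge filtration over $U$ as given. For $0\neq m\in\cM$, let $h(m)$ be the least $p$ with $m\in\Gamma(U,F_p\cS)$. Let $h_1,\dots,h_r$ be the jumps of this filtration on $E_\lambda$, counted with multiplicity, and set
\[
\deg\Big(\sum_i m_is^i\Big)=\max\{i+h(m_i)\mid m_i\neq0\}.
\]
For $\cS=\cO_X$ we have $h=0$, and this is the usual degree in $s$. A $\C[s]$-basis $v_1,\dots,v_r$ of $V^\alpha_\lambda$ is \emph{reduced} if $\deg\sum c_jv_j=\max(\deg c_j+\deg v_j)$ for all $c_j\in\C[s]$. Column reduction of $P_{\lambda,\alpha}$ produces such a basis (cf.\ \cite{Forney}).

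\begin{thm}\label{thm:F}
Let $\alpha\in\R$, and let $v_1,\dots,v_r$ be a reduced basis of $V^\alpha_\lambda$. For $m\in E_\lambda$,
\[
mf^{-\alpha}\in F_p(\cM f^{-\alpha})\iff m\in\mathrm{span}\{v_j(-\alpha)\mid\deg v_j\leq p\}.
\]
The Hodge levels $\deg v_j$ satisfy
\begin{equation}\label{eq:sum}
\sum_{j=1}^r\deg v_j=\sum_{j=1}^rh_j+\sum_{i=1}^{dr}\max\{\lceil\alpha-\lambda_i\rceil,0\}.
\end{equation}
Moreover, the reduced basis can be chosen so that the $(s+\alpha)^{\nu_j}v_j$ form a basis of $V^{>\alpha}_\lambda$, and the $v_j(-\alpha)$ split both the Hodge and the weight filtration.
\end{thm}

For $r=1$, formula \eqref{eq:sum} extends \cite[Theorem 1.4]{LY1} from $\cO_X$ to every such $\cS$. Next let $D=\mathrm{div}(f)$. As in \cite{LY1}, the Hodge ideals and higher multiplier ideals are defined for $\alpha>0$ by $I_p(\alpha D)f^{-p-\alpha}=F_p((\cO_X)_ff^{-\alpha})$ and $\tilde I_p(\alpha D)\otimes\d_t^p=\gr^F_{p+1}V^\alpha\iota_+\cO_X$.

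\begin{corollary}\label{cor:ideals}
Let $\cS=\cO_X$ and $\alpha>0$, and consider the members $v_j$ of a reduced basis of $V_\lambda^\alpha$ with $\deg v_j\leq p$. Their values at $-\alpha$ form a basis of $E_\lambda\cap f^{-p}I_p(\alpha D)$. Their leading coefficients form a basis of $E_\lambda\cap f^{-p}\tilde I_p(\alpha D)$.
\end{corollary}

Matrices cannot be avoided here. For binary cubics we exhibit a component with $r=2$ on which $V^\alpha_\lambda$ has no basis of the form $p_j(s)m_j$ with $m_j\in E_\lambda$. The criterion of \cite[Theorem 1.4]{LY1} fails on this component (\S\ref{sec:cubics}).

\subsection{One operator and one polynomial}
The group is used only to produce a matrix $b$-function with non-zero determinant. Theorem \ref{thm:V} follows from a statement that involves no group. We write $\sD$ for the Weyl algebra and $\cM(s)=\cM\otimes\C(s)$.

\begin{thm}\label{thm:Q}
Let $f$ be any non-zero polynomial, and let $\cM$ be a holonomic $\sD$-module on which $f$ acts bijectively. Suppose that $\cM$ is generated over $\sD[1/f]$ by a finite-dimensional subspace $E$, and that
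\[
Q\cdot mf^{s+1}=(B(s)m)f^s\qquad(m\in E)
\]
for some $Q\in\C[\d_1,\dots,\d_n]$ and $B(s)\in\End(E)[s]$ with $\det B\neq0$. Then $Q$ acts bijectively on $\cM(s)f^s$, and
\[
V^\alpha\iota_+\cM=\{w\in\cM[s]f^s\mid Q^{-k}w\text{ has no pole}>-\alpha\text{ for all }k\geq0\}.
\]
\end{thm}

This applies, for example, to the Clifford quartic forms of \cite{KS}, most of which are not semi-invariants of prehomogeneous spaces. For simple modules, a change of basis with rational coefficients restores the scalar form of \eqref{eq:LY}, on all components at once.

\begin{thm}\label{thm:scalar}
In the situation of Theorem \ref{thm:Q}, suppose that $\cM=\cS_f\neq 0$ with $\cS$ simple. There exist a polynomial $b(s)=c\prod_{i=1}^e(s+a_i)$, with $c\neq0$ and $e=\deg\det B/\dim E$, and a $\C(s)$-basis $(w_j)$ of $\cM(s)$ such that
\[
Q\cdot w_j(s+1)f^{s+1}=b(s)\,w_j(s)f^s\qquad\text{for all }j.
\]
An element $\sum_jc_j(s)w_j(s)f^s$ of $\cM[s]f^s$ lies in $V^\alpha\iota_+\cM$ if and only if none of the functions
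\[
c_j(s)\Big/\prod_{i=1}^e[s+a_i]_{\lceil\alpha-a_i\rceil}
\]
has a pole $>-\alpha$. The nilpotency order of $s+\alpha$ on $\gr_V^\alpha\iota_+\cM$ is $\#\{i\mid a_i\in\alpha+\Z\}$.
\end{thm}

In the equivariant setting this applies as soon as $0<\dim\cM_\lambda<\infty$ for one $\lambda$, and then $e=d$. In particular, the nilpotency orders for $\alpha\in\C/\Z$ add up to $\deg f$. In \cite{LY1} these orders are found under the assumption that some component is irreducible.

For $(\cO_X)_f$ on a prehomogeneous space, and for certain rank one connections, Gyoja \cite{Gy1,Gy2} computed the Fourier transforms of the modules generated by complex powers of $f$. The invertibility of $\d f$ is implicit in his results, and they suggested our approach.

\subsection{Infinite multiplicities}
One would like to drop the hypothesis $r<\infty$ too. This is impossible for \eqref{eq:main}, which fails for $G=\C^*$ and $f=x^3+y^3$, whichever constant coefficient operator of positive order is used (Proposition \ref{prop:counter}). However, \eqref{eq:LY} says that $v\in V^\alpha_\lambda$ exactly when $\prod_i\Gamma(s+\lambda_i)\cdot v(s)$ has no pole $>-\alpha$. In this form the statement survives.

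Let $\cM=\cS_f$ with $\cS$ simple and regular holonomic. Let $\cS'$ be the Hermitian dual of $\cS$, with its distribution-valued pairing $S$ (see \S\ref{sec:infinite}), and put $\cM'=\cS'_f$. For $v\in\cM[s]$ and $m'\in\cM'$, define by meromorphic continuation
\[
Z_{v,m'}(s)=\int_XS(v(s),m')\,|f|^{2s}e^{-\|x\|^2}.
\]
If $\cS=\cO_X$, then $\cS'=\cO_X$ and $S(g,g')=g\,\overline{g'}$.

\begin{thm}\label{thm:gauss}
For any non-zero polynomial $f$, we have $vf^s\in V^\alpha\iota_+\cM$ if and only if none of the functions $Z_{v,m'}$, $m'\in\cM'$, has a pole $>-\alpha$.

In the setting of \S\ref{sec:finite}, with $E_\lambda$ of any dimension and $v\in E_\lambda[s]$, it suffices to take for $m'$ the highest weight vectors of weight $\lambda$. Moreover, $Z_{m,m'}(s+1)=Z_{B_\lambda m,m'}(s)$ for $m\in E_\lambda$.
\end{thm}

Unlike \eqref{eq:main}, this criterion may involve infinitely many conditions. Its version with arbitrary test functions is essentially Sabbah's theorem on the Hermitian duality of nearby cycles \cite{Sabbah}. We add that the Gaussian alone suffices, which makes the criterion compatible with $G$ and with $B_\lambda$. Integrating the pairing against a measure invariant under a compact group is modelled on \cite{SV}.

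\section{Recollection on $V$-filtrations}

In this section $f$ is any non-zero polynomial, and $\cM$ is holonomic with $f$ acting bijectively. We identify modules with their global sections and abbreviate $V^\alpha=V^\alpha\iota_+\cM$.

\subsection{$V$-filtrations and lattices}
The operator $t\cdot w(s)f^s=w(s+1)f^{s+1}$ commutes with $\sD$. It is bijective on $\cM[s]f^s$ and on $\cM(s)f^s$. We use the following standard facts (see \cite[\S2]{LY1} and \cite[\S2]{LY2}).
\begin{itemize}
\item The filtration $V^\bullet$ is decreasing, exhaustive and left-continuous. Its jumps lie in finitely many cosets of $\Z$.
\item Each $V^\alpha$ is finitely generated over $\sD\langle s,t\rangle$, and $tV^\alpha=V^{\alpha+1}$.
\item The operator $s+\alpha$ is nilpotent on $\gr_V^\alpha=V^\alpha/V^{>\alpha}$.
\item The $V$-filtration of a submodule is the induced filtration.
\end{itemize}

Let $R_\beta$ be the local ring of $\C[s]$ at $s=-\beta$. Inside $\cM(s)f^s$ put
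\[
\cK_\beta=R_\beta\cdot\cM f^s,\qquad\cL_\beta=R_\beta\cdot V^{>\beta}.
\]
Thus $\cK_\beta$ consists of the elements with no pole at $-\beta$. These are the $*$- and $!$-lattices of Beilinson and Bernstein \cite{BB}, and the following lemma is well known in substance.

\begin{lemma}\label{lem:lattice}
Let $\beta\in\C$.
\begin{enumerate}
\item The module $R_\beta V^\alpha$ equals $\cL_\beta$ if $\beta<\alpha$, and $\cK_\beta$ otherwise. Hence
\[
V^\alpha=\cM[s]f^s\cap\bigcap_{\beta<\alpha}\cL_\beta,\qquad\gr_V^\beta=\cK_\beta/\cL_\beta .
\]
\item Let $w_1,\dots,w_p\in\cM(s)f^s$ be linearly independent over $\C(s)$. For $k\gg0$, all $t^kw_j$ lie in $\cL_\beta$, and a combination $\sum c_j(s)t^kw_j$ lies in $\cK_\beta$ only if all $c_j\in R_\beta$.
\item If a finite-dimensional subspace $E$ generates $\cM$ over $\sD[1/f]$, then $\cL_\beta=R_\beta\sD\cdot Ef^{s+k}$ and $\cK_\beta=R_\beta\sD\cdot Ef^{s-k}$ for all $k\gg0$.
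\end{enumerate}
\end{lemma}

\begin{proof}
(1) Localization at $-\beta$ kills $\gr_V^\gamma$ for $\gamma\neq\beta$ and leaves $\gr_V^\beta$ unchanged. Together with exhaustiveness, this gives the first and last assertions. The formula for $V^\alpha$ holds because a torsion-free $\C[s]$-module is the intersection of its localizations.

(2) Choose $0\neq g\in\C[s]$ and $a$ such that all $gw_j$ lie in $V^a$. Then $g(s+k)t^kw_j\in V^{a+k}$, which gives the first assertion. Outside a finite set of values of $s$, the $w_j$ are regular and have linearly independent values in $\cM$. So the $t^kw_j$ have linearly independent values at $-\beta$ for $k\gg0$, which gives the second.

(3) The module $\cG=\sD[s]\cdot Ef^s$ is stable under $t$ and lies in some $V^a$. Conjugation by $f^s$ is an automorphism of $\sD[1/f][s]$, so $\bigcup_kt^{-k}\cG=\cM[s]f^s$. By finite generation of $V^0$, the module $\cG$ therefore contains some $V^{a'}$. Hence $V^{a'+k}\subseteq\sD[s]\cdot Ef^{s+k}\subseteq V^{a+k}$ for all $k\in\Z$, and (1) applies.
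\end{proof}

In the equivariant setting we let $G$ act on $\cM(s)f^s$ through $\cM$. Taking $E$ to be $G$-stable in (3) shows that $\cL_\beta$ and $V^\alpha$ are $G$-stable.

\subsection{Weight and Hodge filtrations}
Let $\cM=\cS_f$ with $\cS$ simple of weight $q$, and let $\ev\colon V^\alpha\to\cM f^{-\alpha}$ be evaluation at $s=-\alpha$. By \cite[\S1.1 and \S4.2]{LY2} (see also \cite[\S2.2]{LY1}), for $\ell\geq0$ we have
\begin{equation}\label{eq:W}
W_{q+\ell}(\cM f^{-\alpha})=\ev\{w\in V^\alpha\mid(s+\alpha)^\ell w\in V^{>\alpha}\}.
\end{equation}

Suppose that $\cS$ underlies a polarizable complex Hodge module and that $\alpha\in\R$. Let $V^\alpha_{\leq p}$ be the set of elements of $V^\alpha$ of degree at most $p$, in the sense of \S\ref{sec:finite}. For $\alpha>0$ it equals $F_{p+1}V^\alpha\iota_+\cM=F_{p+1}V^\alpha\iota_+\cS$; see \cite[\S3.2]{Saito} and \cite[\S\S2.2--2.3]{DY}. By \cite[Corollary 1.2]{DY},
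\begin{equation}\label{eq:F}
F_p(\cM f^{-\alpha})=\ev(V^\alpha_{\leq p}).
\end{equation}
For $\alpha\in(0,1]$, the powers of $s+\alpha$ on $\gr_V^\alpha$ are morphisms of mixed Hodge modules up to Tate twist. They are therefore strict \cite[\S5.1]{Saito}, \cite{SS}. Explicitly,
\begin{equation}\label{eq:strict}
V^\alpha_{\leq p}\cap\big((s+\alpha)^jV^\alpha+V^{>\alpha}\big)\subseteq(s+\alpha)^jV^\alpha_{\leq p-j}+V^{>\alpha}.
\end{equation}
Since $t$ preserves degrees, \eqref{eq:F} and \eqref{eq:strict} hold for all real $\alpha$.

\section{Operators with constant coefficients}

We work in the setting of Theorem \ref{thm:Q}. Put $\tau=Qt$ and $Q_i=[Q,x_i]\in\C[\d]$. The operator $\tau$ commutes with $t$ and with $\C[\d]$, and
\begin{equation}\label{eq:tau}
\tau s=(s+1)\tau,\qquad\tau x_i=x_i\tau+Q_it .
\end{equation}
Iterating the hypothesis on $E$ gives
\begin{equation}\label{eq:iterate}
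Q^k\cdot vf^{s+j+k}=\big(B^{(k)}(s+j)v\big)f^{s+j}\qquad(v\in E(s),\ j\in\Z).
\end{equation}

\subsection{Inverting the operator}

\begin{lemma}\label{lem:onto}
We have $Q\cL_\beta=\cL_\beta$ for every $\beta$.
\end{lemma}

\begin{proof}
Take $j$ so large that $\cL_\beta=R_\beta\sD\cdot Ef^{s+j}$ and that $B(s+i)$ is invertible over $R_\beta$ for all $i\geq j$. By \eqref{eq:iterate}, $Ef^{s+j}\subseteq Q^k\cL_\beta$ for every $k$.

Let $a\in\sD$. Taking the commutator with $Q$ lowers the degree in $x$, so $(\mathrm{ad}\,Q)^ka=0$ for some $k$. Expanding this identity shows that $aQ^k\in Q\sD$. Therefore $a\cdot Ef^{s+j}\subseteq aQ^k\cL_\beta\subseteq Q\cL_\beta$. These elements span $\cL_\beta$ over $R_\beta$.
\end{proof}

\begin{lemma}\label{lem:finite}
Every element of $\cM(s)f^s$ lies in a finite-dimensional $\C(s)$-subspace $\cE$ with $\tau\cE=\cE$. In particular, $Q$ is bijective on $\cM(s)f^s$.
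\end{lemma}

\begin{proof}
Call such a subspace good. Sums of good subspaces are good, and $E(s)f^s$ is good because $\det B\neq0$. If $\cE$ is good, then so are $t^{\pm1}\cE$, $\d_i\cE$ and $Q_it\cE$. By \eqref{eq:tau}, so is $x_i\cE+Q_it\cE$. The union of the good subspaces is thus stable under $\sD$ and $t^{\pm1}$. It is all of $\cM(s)f^s$ by Lemma \ref{lem:lattice}(3).

On a good subspace, $\tau$ is surjective and semilinear for an automorphism of $\C(s)$, hence bijective. So $\tau$ and $Q=\tau t^{-1}$ are bijective on $\cM(s)f^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
By Lemmas \ref{lem:lattice}(1) and \ref{lem:finite}, it remains to prove that
\begin{equation}\label{eq:L}
\cL_\beta=\bigcap_{k\geq0}Q^k\cK_\beta .
\end{equation}
Lemma \ref{lem:onto} gives the inclusion $\subseteq$. Conversely, let $w$ lie in the intersection. Choose a good subspace $\cE$ containing $w$, and a basis $w_1,\dots,w_p$ of it. The element $Q^{-k}w=t^k\tau^{-k}w$ lies in $\cK_\beta$ and is a $\C(s)$-linear combination of the $t^kw_j$. For $k\gg0$ it lies in $\cL_\beta$ by Lemma \ref{lem:lattice}(2). Applying $Q^k$ gives $w\in\cL_\beta$.
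\end{proof}

\subsection{Reduction to a scalar equation}
We need a standard fact about difference equations.

\begin{lemma}\label{lem:descent}
Let $H$ be a $\C(s)$-vector space with an additive map $\tau$ such that $\tau(c(s)h)=c(s+1)\tau(h)$. Suppose that $H$ is spanned by its fixed vectors. Then every $\tau$-stable subspace $H'$ equals $\C(s)\otimes_\C(H')^\tau$.
\end{lemma}

\begin{proof}
First let $H=\C(s)\otimes H_0$, with $\tau$ acting on the first factor. After dividing by $\C(s)\otimes(H'\cap H_0)$ we may assume that $H'\cap H_0=0$, and we must show that $H'=0$. If not, fix a basis of $H_0$ and take $0\neq h\in H'$ with the fewest non-zero coordinates, one of them equal to $1$. By minimality $\tau h-h=0$. The coordinates of $h$ are then periodic rational functions, hence constants. So $h\in H_0$, a contradiction.

In general, apply this to the kernel of the surjection $\C(s)\otimes H^\tau\to H$. The kernel is zero, so we are in the first case.
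\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
\textbf{Step 1}: simplicity. The module $\cM$ is simple over $\sD[1/f]$, with endomorphism ring $\C$. Extending scalars and twisting by $f^s$, we see that $\cM(s)f^s$ is simple over $\sD[1/f](s)$, with endomorphism ring $\C(s)$. The same holds over $\sD(s)$. Indeed, a $\sD(s)$-endomorphism commutes with $f^{-1}$. A non-zero $\sD(s)$-submodule contains $Ef^{s+k}$ for $k\gg0$, and so is everything by Lemma \ref{lem:lattice}(3).

\textbf{Step 2}: the basis. Let $\cA$ be the $\C$-algebra of operators on $\cM(s)f^s$ generated by the $\d_i$, by $Q^{-1}$, and by the $x_i-sQ_iQ^{-1}$. It commutes with $\tau$ by \eqref{eq:tau}, and its $\C(s)$-span contains $\sD(s)$.

Put $\cE=E(s)f^s$ and $r=\dim E$. Let $\tau$ act on $\Hom_{\C(s)}(\cE,\cM(s)f^s)$ by conjugation. By Step 1 and the Jacobson density theorem, this space is spanned by the restrictions of elements of $\cA$, which are fixed vectors. Lemma \ref{lem:descent} gives
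\[
\End_{\C(s)}(\cE)=\C(s)\otimes_\C A_0,
\]
where $A_0$ is the algebra of endomorphisms that commute with $\tau$. So $A_0$ is a simple $\C$-algebra of dimension $r^2$, that is, a matrix algebra. Let $\epsilon_{ij}$ be its matrix units.

The line $\epsilon_{11}\cE$ is $\tau$-stable, so a generator $w$ satisfies $\tau w=b(s)w$ for some non-zero $b\in\C(s)$. The $\epsilon_{i1}w$ form a basis of $\cE$ and satisfy the same equation. If $M(s)$ is the matrix of this basis, then $B(s)M(s+1)=b(s)M(s)$. Hence
\[
\det B(s)=b(s)^r\,\frac{\det M(s)}{\det M(s+1)} .
\]
On each coset of $\Z$, the orders of $b$ therefore add up to $1/r$ times the number of roots of $\det B$ in that coset. This sum is non-negative. Replacing $w$ by $g(s)w$ multiplies $b$ by $g(s+1)/g(s)$, so we can move the zeros and poles of $b$ freely within their cosets. We may thus assume that $b$ is a polynomial, necessarily of degree $e$.

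All elements of $\cA w$ satisfy the same equation as $w$, and they span $\cM(s)f^s$ by Step 1. We choose the basis $(w_jf^s)$ among them.

\textbf{Step 3}: the filtration. We have $Q^{-k}(w_jf^s)=b^{(k)}(s)^{-1}t^k(w_jf^s)$. The intersection in \eqref{eq:L} is decreasing, so Lemma \ref{lem:lattice}(2) gives
\begin{equation}\label{eq:scalarL}
\sum_jc_jw_jf^s\in\cL_\beta\iff c_j/b^{(k)}\in R_\beta\ \text{ for all $j$ and all $k\gg0$}.
\end{equation}
For $k\gg0$, the monic factor of $b^{(k)}$ that collects the roots $>-\alpha$ is $\prod_i[s+a_i]_{\lceil\alpha-a_i\rceil}$. The description of $V^\alpha$ now follows from Lemma \ref{lem:lattice}(1).

Finally, fix $0\neq m\in\cM$ and write $m=\sum c_jw_j$. Take $\beta\in\alpha+\Z$ large. Then the non-zero $c_j$ are units of $R_\beta$, and $mf^s$ generates $\cK_\beta$ over $R_\beta\sD$ by Lemma \ref{lem:lattice}(3). For $k\gg0$, the polynomial $b^{(k)}$ vanishes at $-\beta$ to order $\nu=\#\{i\mid a_i\in\alpha+\Z\}$. By \eqref{eq:scalarL}, the annihilator of $\cK_\beta/\cL_\beta=\gr_V^\beta$ in $\C[s]$ is generated by $(s+\beta)^\nu$. A power of $t$ identifies $\gr_V^\alpha$ with $\gr_V^\beta$, which proves the last assertion.
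\end{proof}

\section{Equivariant setup}

We return to the notation of \S\ref{sec:finite} and assume $r=\dim E_\lambda<\infty$.

\subsection{The leading coefficient}
The matrix $B_\lambda(s)$ has degree at most $d$. Its coefficient of $s^d$ is multiplication by the invariant function
\[
\phi=f\cdot\bar f(\d_1f/f,\dots,\d_nf/f)\in\cO(U)^G .
\]
If $G$ has no dense orbit, then $\phi$ may be non-constant and may have zeros. We show that a finite-dimensional component never sees these zeros. The choice of the point $x$ in the proof follows Kempf and Ness \cite{KN}.

\begin{prop}\label{prop:leading}
The eigenvalues of $\phi$ on $E_\lambda$ are positive real numbers.
\end{prop}

\begin{proof}
Decompose $E_\lambda$ into generalized eigenspaces for the commutative algebra $\cO(U)^G$. Let $E'\neq0$ be one of them. It corresponds to a maximal ideal $\mathfrak m$, and so to a closed orbit $O\subseteq U$. We must show that $\phi$ is positive on $O$.

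The function $\rho(x)=\|x\|^2-\log|f(x)|^2$ on $U$ is $G_c$-invariant, proper and bounded below. Let $x$ be a point where $\rho|_O$ is minimal. Then the covector
\[
\eta=\sum_i\bar x_i\,dx_i-(d\log f)_x
\]
vanishes on $T_xO$.

We claim that the stabilizer $G_x$ fixes $\eta$. Write $g\in G_x$ as $ue^\xi$, with $u\in G_c$ and $\xi\in\sqrt{-1}\,\mathrm{Lie}(G_c)$. The element $\xi$ acts by a Hermitian matrix. The function $a\mapsto\rho(e^{a\xi}x)$ on $\R$ has second derivative $4\|\xi e^{a\xi}x\|^2$, and it is minimal both at $a=0$ and at $a=1$. Hence $\xi x=0$, and then $ux=x$. So $u$ and $e^\xi$ both fix the linear form $\sum\bar x_i\,dx_i$. Since $d\log f$ is $G$-invariant, the claim follows.

Suppose that $\eta\neq0$. The group $G_x$ is reductive by Matsushima's theorem, so it fixes a vector $y\in X$ with $\eta(y)\neq0$. The vector $y$ defines an invariant section of $T_U|_O$. Likewise $\eta$ defines an invariant section of $I/I^2$, where $I$ is the ideal of $O$ in $\cO(U)$. As $U$ is affine and $G$ is reductive, these lift to an invariant vector field $\theta$ on $U$ and an invariant function $\psi\in I$.

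The field $\theta$ acts on $E_\lambda$. It preserves $E'$, because $\theta(\mathfrak m^{j+1})\subseteq\mathfrak m^j$ for all $j$. So $\theta(\psi)=[\theta,\psi]$ has trace zero on $E'$. But its only eigenvalue there is $\theta(\psi)(x)=\eta(y)\neq0$, a contradiction.

Thus $\eta=0$, and $\phi(x)=f(x)\bar f(\bar x)=|f(x)|^2>0$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:V}]
By Proposition \ref{prop:leading}, $\det B_\lambda$ has degree $dr$ and a positive leading coefficient. Apply Theorem \ref{thm:Q} to the submodule $\sD[1/f]\cdot E_\lambda$ of $\cM$, with $Q=\d f$. By \eqref{eq:iterate},
\[
Q^{-j}(vf^s)=\big(B_\lambda^{(j)}(s)^{-1}v\big)f^{s+j}.
\]
So $v\in V^\alpha_\lambda$ if and only if $(B_\lambda^{(j)})^{-1}v$ has no pole $>-\alpha$ for all $j$. The condition for $j+1$ implies the condition for $j$. For $j\geq k$ the two are equivalent, since the roots $-\lambda_i-j$ of $\det B_\lambda(s+j)$ are then $\leq-\alpha$. This proves \eqref{eq:main}.

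A factorization $B_\lambda^{(k)}=P_{\lambda,\alpha}C$ exists by the Smith normal form. The vector $P_{\lambda,\alpha}^{-1}v$ can have poles only at points $>-\alpha$, and $C$ is invertible at those points. So the condition in \eqref{eq:main} says that $P_{\lambda,\alpha}^{-1}v$ is a polynomial. Finally, the roots of $\det P_{\lambda,\alpha}$ are the numbers $-\lambda_i-j$ with $0\leq j<\alpha-\lambda_i$. This gives \eqref{eq:det}.
\end{proof}

\begin{remark}\label{rem:nonhom}
Suppose that $f$ is not homogeneous. The module $\sD[1/f]\cdot\cM_\lambda$ is a direct sum of equivariant submodules, each supported on one fibre of $U\to U/\!\!/G$. For each summand, the proof of Proposition \ref{prop:leading} gives a point $x$ of that fibre with $(d\log f)_x=\sum\bar x_i\,dx_i$. Choose a homogeneous component $f_d$ of $f$ with $f_d(x)\neq0$, and use $\bar f_d(\d)$ in place of $\d f$. The leading coefficient then has the single eigenvalue $f(x)\overline{f_d(x)}\neq0$. So Theorem \ref{thm:V} holds on each summand, with $c\neq0$.
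\end{remark}

Taking highest weight vectors of weight $\lambda$ is an exact functor. Hence \eqref{eq:W}, \eqref{eq:F} and \eqref{eq:strict} remain true with $V^\alpha_\lambda$, $V^{>\alpha}_\lambda$ and $E_\lambda$ in place of $V^\alpha$, $V^{>\alpha}$ and $\cM$. We write $z=s+\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:W}]
By Theorem \ref{thm:V}, $V_\lambda^{>\alpha}$ consists of the $v\in E_\lambda[s]$ such that $(B_\lambda^{(k)})^{-1}v$ has no pole $\geq-\alpha$. So for $v\in V^\alpha_\lambda$, we have $z^\ell v\in V_\lambda^{>\alpha}$ exactly when $(B_\lambda^{(k)})^{-1}v$ has a pole of order at most $\ell$ at $-\alpha$. An arbitrary $v\in E_\lambda[s]$ is moved into $V^\alpha_\lambda$ by multiplying it by $\det P_{\lambda,\alpha}(s)/\det P_{\lambda,\alpha}(-\alpha)$. This changes neither $v(-\alpha)$ nor the order of that pole. The first assertion now follows from \eqref{eq:W}.

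The localizations of $V^\alpha_\lambda$ and $V_\lambda^{>\alpha}$ at $-\alpha$ are $R_\alpha E_\lambda$ and $B_\lambda^{(k)}R_\alpha E_\lambda$. Choose a basis $u_1,\dots,u_r$ of the first such that the $z^{\nu_j}u_j$ form a basis of the second. This gives the formula for $\gr_V^\alpha$. By the first assertion, the $u_j(-\alpha)$ with $\nu_j\leq\ell$ span the part of $E_\lambda$ of weight at most $q+\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
Since $\det P_{\lambda,\alpha}(-\alpha)\neq0$, evaluation induces an isomorphism $V^\alpha_\lambda/zV^\alpha_\lambda\cong E_\lambda$. For a reduced basis, the elements of $V_\lambda^\alpha$ of degree at most $p$ are spanned by the $z^iv_j$ with $i+\deg v_j\leq p$. So the first assertion follows from \eqref{eq:F}.

Write the $v_j$ in a basis of $E_\lambda$ adapted to the filtration defined by $h$. The $(i,j)$ entry of the resulting matrix has degree at most $\deg v_j-h_i$. The coefficients of $s^{\deg v_j-h_i}$ form an invertible matrix. Indeed, a kernel vector $(c_j)\neq0$ would give, for large $N$, an element $\sum c_js^{N-\deg v_j}v_j$ of degree less than $N$. So the determinant has degree $\sum\deg v_j-\sum h_i$, and \eqref{eq:det} gives \eqref{eq:sum}.

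For the last assertion, choose a basis $m_1,\dots,m_r$ of $E_\lambda$ that splits both filtrations. By Theorem \ref{thm:W} we may number it so that $m_j$ has weight $q+\nu_j$. Let $\kappa_j$ be the Hodge level of $m_j$. By \eqref{eq:F} and \eqref{eq:W}, $m_j$ has lifts $v,v'\in V^\alpha_\lambda$ with $\deg v\leq\kappa_j$ and $z^{\nu_j}v'\in V_\lambda^{>\alpha}$. As $v-v'\in zV^\alpha_\lambda$, we get
\[
z^{\nu_j}v\in z^{\nu_j+1}V^\alpha_\lambda+V_\lambda^{>\alpha}.
\]
By \eqref{eq:strict} there is $u\in V^\alpha_\lambda$ with $\deg u\leq\kappa_j-1$ and $z^{\nu_j}(v-zu)\in V_\lambda^{>\alpha}$. Put $v_j=v-zu$. It lifts $m_j$, and its degree is $\kappa_j$ by \eqref{eq:F}.

If $w\in V^\alpha_\lambda$ has degree at most $p$, then $w(-\alpha)$ is a combination of the $m_j$ with $\kappa_j\leq p$. Subtracting the same combination of the $v_j$ leaves $zw'$, with $w'\in V^\alpha_\lambda$ of degree at most $p-1$. By induction on $p$, the $v_j$ form a reduced basis. The $z^{\nu_j}v_j$ lie in $V_\lambda^{>\alpha}$ and generate a submodule of colength $\sum\nu_j$ in $V^\alpha_\lambda$. By Theorem \ref{thm:W}, this submodule is $V_\lambda^{>\alpha}$.
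\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ideals}]
The statement about $I_p$ is Theorem \ref{thm:F}. The element $g\otimes\d_t^p$ corresponds to $(-1)^ps(s-1)\cdots(s-p+1)\,gf^{s-p}$. So $f^{-p}\tilde I_p(\alpha D)$ is the space of coefficients of $s^p$ in $V^\alpha_{\leq p}$. Its intersection with $E_\lambda$ is spanned by the leading coefficients of the $v_j$ of degree at most $p$. These are linearly independent because the basis is reduced.
\end{proof}

\section{Infinite multiplicities}\label{sec:infinite}

\subsection{Failure of the algebraic formula}

\begin{prop}\label{prop:counter}
Let $f=x^3+y^3$ and $\cM=\C[x,y]_f$. Let $Q\in\C[\d_x,\d_y]$ be non-constant. Then $f^s\notin Q\cdot\cM(s)f^s$.
\end{prop}

Since $f^s\in V^0$, neither \eqref{eq:main} nor the formula of Theorem \ref{thm:Q} can hold for this $\C^*$-equivariant module.

\begin{proof}
Let $Q_0$ be the top degree part of $Q$. Then $Q_0(3x^2/f,3y^2/f)$ is a non-zero function. Suppose that $Q\cdot wf^s=f^s$. Comparing leading terms as $s\to\infty$ shows that this function is a unit of $\C[x,y]_f$. So the zero set of $Q_0(x^2,y^2)$ lies in $\{f=0\}$. This zero set contains a line and is stable under $y\mapsto-y$. It therefore lies in $\{x^3+y^3=x^3-y^3=0\}=\{0\}$, which is absurd.
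\end{proof}

\subsection{The Gaussian pairing}
We use the following theorem of Kashiwara \cite{Kas}. On a complex manifold, let $\mathfrak{Db}$ be the sheaf of distributions. The functor
\[
\mathsf C(\cN)=\mathcal{H}om_{\overline{\sD}}(\overline{\cN},\mathfrak{Db})
\]
is an anti-equivalence of the category of regular holonomic $\sD$-modules with itself, and the natural map $\cN\to\mathsf C\mathsf C(\cN)$ is an isomorphism. Under the Riemann--Hilbert correspondence, $\mathsf C$ is the complex conjugate of Verdier duality.

Apply $\mathsf C$ to the minimal extension of $\cS$ to $\mathbb P^n$, and restrict to $X$. By GAGA we obtain a simple regular holonomic algebraic module $\cS'$, which is equivariant if $\cS$ is. It comes with a sesquilinear pairing $S$ satisfying $S(am,a'm')=a\,\overline{a'}\,S(m,m')$ for $a,a'\in\sD$. The values of $S$ are tempered distributions, since they extend to $\mathbb P^n$ after division by a power of $1+\|x\|^2$.

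For $m\in\cM$, $m'\in\cM'$ and $\mathrm{Re}\,s\gg j\gg0$, put
\[
S_s(mf^s,m')=|f|^{2s-2j}S(f^jm,f^jm').
\]
The Bernstein equations of $m$ and $m'$ continue this to a meromorphic function of $s\in\C$ with values in tempered distributions. Its restriction to $U$ is entire. We extend $S_s$ linearly over $\C(s)$ in the first argument, in which it is then $\sD(s)$-linear. In the second argument,
\begin{equation}\label{eq:second}
\bar a\,S_s(w,m')=\sum_js^jS_s(w,m'_j)\qquad\text{if }\ a\cdot m'f^s=\sum_js^jm'_jf^s .
\end{equation}
By definition, $Z_{v,m'}(s)$ is the value of $S_s(vf^s,m')$ on $e^{-\|x\|^2}$.

The next lemma is a form of the duality in \cite{Sabbah}. We include a proof.

\begin{lemma}\label{lem:dual}
An element $w\in\cK_\beta$ lies in $\cL_\beta$ if and only if $S_s(w,m')$ is holomorphic at $-\beta$ for all $m'\in\cM'$.
\end{lemma}

\begin{proof}
Fix $m'$, and let $E$ be as in Lemma \ref{lem:lattice}(3). For $m\in E$, the polar coefficients of $S_s(mf^s,m')$ at $-\beta$ have finite order and are supported on $\{f=0\}$. They are therefore killed by $f^k$ for $k\gg0$. As $Ef^{s+k}$ generates $\cL_\beta$, the condition is necessary.

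By \eqref{eq:second}, evaluation at $-\beta$ now gives a sesquilinear pairing between $\cN=\cL_\beta/(s+\beta)\cL_\beta$ and $\cN'=\cM'f^{-\bar\beta}$. Both modules are regular holonomic. For $\cN$ this holds because it is a subquotient of some $\cK_\beta/(s+\beta)^j\cK_\beta$. Passing to analytic modules, we get a morphism $\gamma\colon\cN'\to\mathsf C(\cN)$, which is an isomorphism over $U$.

By Lemma \ref{lem:lattice}(3), $\cN$ has no non-zero quotient supported on $\{f=0\}$. Hence $f$ is injective on $\mathsf C(\cN)$. Since $f$ is bijective on $\cN'$, it is injective on both the kernel and the cokernel of $\gamma$. These are coherent and supported on $\{f=0\}$, so they vanish. By biduality $\cN\cong\mathsf C(\cN')$. In particular, an element of $\cN$ that pairs to zero with all of $\cN'$ is zero.

Now let $w$ satisfy the condition, and let $j\geq0$ be minimal with $(s+\beta)^jw\in\cL_\beta$. If $j>0$, the class of $(s+\beta)^jw$ in $\cN$ pairs to zero with $\cN'$. Then $(s+\beta)^{j-1}w\in\cL_\beta$, a contradiction.
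\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Suppose that all $Z_{v,m'}$ are holomorphic at $-\beta$. By \eqref{eq:second} and integration by parts, the polar coefficients of $S_s(vf^s,m')$ at $-\beta$ vanish on $\overline{\sD}\cdot e^{-\|x\|^2}$. Since $\bar\d_ie^{-\|x\|^2}=-x_ie^{-\|x\|^2}$, this space is $\C[x,\bar x]e^{-\|x\|^2}$, which is dense in the Schwartz space. So $S_s(vf^s,m')$ is holomorphic at $-\beta$ for every $m'$. The converse implication is trivial. The first assertion now follows from Lemmas \ref{lem:dual} and \ref{lem:lattice}(1).

In the equivariant setting, an element of $\mathrm{Lie}(G_c)$ acts on distributions by the sum of its holomorphic vector field and the conjugate field. Hence $S$ is $G_c$-equivariant, and $Z$ is a $G_c$-invariant sesquilinear pairing. By Schur's lemma, $E_\lambda$ is orthogonal to $\cM'_\mu$ for $\mu\neq\lambda$. It is also orthogonal to the lower weight spaces of $\cM'_\lambda$. This proves the second assertion.

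Finally, $\bar f(-\d)e^{-\|x\|^2}=\overline{f(x)}\,e^{-\|x\|^2}$. Integration by parts gives
\[
Z_{B_\lambda m,m'}(s)=\big\langle\d f\cdot S_s(mf^{s+1},m'),e^{-\|x\|^2}\big\rangle=Z_{m,m'}(s+1).\qedhere
\]
\end{proof}

\section{Example: binary cubics}\label{sec:cubics}

Let $G=\mathrm{GL}_2$ act on the space of cubics $x_0\xi^3+3x_1\xi^2\eta+3x_2\xi\eta^2+x_3\eta^3$. This space has finitely many orbits, but it is not multiplicity-free. Put
\[
H=x_0x_2-x_1^2,\qquad J=x_0^2x_3-3x_0x_1x_2+2x_1^3,\qquad f=(J^2+4H^3)/x_0^2 .
\]
Then $f$ is the discriminant. After rescaling $\d f$ we have $\d f\cdot f^{s+1}=b(s)f^s$, where $b(s)=(s+1)^2(s+\frac56)(s+\frac76)$ \cite{Kimura}.

By classical invariant theory, the algebra of highest weight vectors of $\cM=(\cO_X)_f$ is generated by $x_0,H,J,f^{\pm1}$. Let $\lambda$ be the weight of $H^3$. Then $E_\lambda$ has the basis $e_1=x_0^2f$, $e_2=H^3$. Set
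\[
u_1=(s+\tfrac32)e_1-4(s+1)e_2,\qquad u_2=e_1+18(s+1)(s+\tfrac52)e_2 .
\]
The matrix $M(s)$ with these columns has determinant $18(s+1)(s+\frac{11}6)(s+\frac{13}6)$.

On functions of $x_0,H,J$, the operator $T=\d_2^2-3\d_1\d_3$ acts as $x_0^2(\d_H^2+9H\d_J^2)$. Therefore
\[
T(H^jf^s)=j(j-1)x_0^2H^{j-2}f^s+36s\big(s+\tfrac{4j+1}6\big)H^{j+1}f^{s-1}.
\]
Together with $\d_3f=2J$ and $\d_3J=x_0^2$, this gives
\[
\d_3^2f^{s+2}=4(s+2)u_1f^s,\qquad T^3f^{s+3}=2\cdot36^2(s+2)(s+3)(s+\tfrac{17}6)(s+\tfrac{19}6)u_2f^s .
\]
The operator $\tau=\d f\cdot t$ commutes with $\d_3$ and $T$. So it multiplies these two elements by $b(s+2)$ and $b(s+3)$, respectively. It follows that
\[
B_\lambda(s)=(s+2)(s+\tfrac{17}6)(s+\tfrac{19}6)\cdot M(s)\begin{pmatrix}s+3&0\\0&s+4\end{pmatrix}M(s+1)^{-1}.
\]
The numbers $\lambda_i$ are thus $1,\frac{11}6,2,\frac{13}6,\frac{17}6,3,\frac{19}6,4$.

Let $\frac{13}6<\alpha\leq\frac{17}6$. The product $B_\lambda^{(k)}$ telescopes, and Theorem \ref{thm:V} gives $P_{\lambda,\alpha}=(s+2)M(s)$. Its columns form a reduced basis, of degrees $2$ and $3$. By Theorem \ref{thm:F},
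\[
F_2(\cM f^{-\alpha})\cap E_\lambda f^{-\alpha}=\C\cdot\big((2\alpha-3)x_0^2f-8(\alpha-1)H^3\big)f^{-\alpha}.
\]
This line moves with $\alpha$, which cannot happen in multiplicity one.

At $s=-1,-\frac{11}6,-\frac{13}6$, the image of $M(s)$ is spanned by $e_1$, $e_1-10e_2$ and $e_1-7e_2$, respectively. These three lines are distinct, so $V^\alpha_\lambda$ has no basis of the form $p_1(s)m_1,\,p_2(s)m_2$ with $m_j\in E_\lambda$.

Finally, take $\alpha=\frac52$ and $m=e_1-6e_2$. The element $mf^{-\alpha}$ has Hodge level $2$. The monic polynomial $p$ of least degree with $p(s)mf^s\in V^\alpha$ is
\[
(s+1)(s+\tfrac{11}6)(s+2)(s+\tfrac{13}6),
\]
which has degree $4$. So the equality between the Hodge level and the degree of this polynomial, proved in \cite[Theorem 1.4]{LY1} for irreducible components, fails in multiplicity two.

\end{document}
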